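# Fourier uniqueness and interpolation in $\mathbb R^d$ at the Nyquist density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many values of $f$ and $\hat f$ are needed to reconstruct a Schwartz function on $\mathbb R^d$: asymptotically, one per unit volume of phase space. For Poisson nodes in every dimension $d\ge2$ we prove a sharp phase transition at this density. Above it there is almost surely an interpolation formula converging in the Schwartz topology. Below it, an infinite-dimensional space of functions has all its samples equal to zero. The method also extends the Kulikov–Nazarov–Sodin uniqueness theorem and Lysen's discrete Hardy principle to all dimensions, with no loss in the constant.

## 1. Introduction

Write $e(t)=e^{2\pi it}$, $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$ and $\langle x\rangle=1+|x|$. Let $\omega_d$ be the volume of the unit ball. Throughout, $1<p,q<\infty$ and $1/p+1/q=1$.

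For locally finite sets $\Lambda,M\subset\mathbb R^d$, consider the sampling map
$$\mathcal Rf=(f|_\Lambda,\hat f|_M).$$
It takes $\mathcal S=\mathcal S(\mathbb R^d)$ to the Fréchet space $\mathfrak s$ of pairs of rapidly decreasing sequences. We call $(\Lambda,M)$ a *uniqueness pair* if $\mathcal R$ is injective, and an *interpolation pair* if $\mathcal R$ has a continuous linear left inverse. In the latter case there are $u_\lambda,v_\mu\in\mathcal S$ such that
$$f=\sum_{\lambda\in\Lambda}f(\lambda)u_\lambda+\sum_{\mu\in M}\hat f(\mu)v_\mu\qquad(f\in\mathcal S),$$
with unconditional convergence in $\mathcal S$.

### Previous results

The subject began with the formula of Radchenko and Viazovska [RV], whose nodes are $\pm\sqrt n$. In dimension one, Kulikov, Nazarov and Sodin [KNS] proved uniqueness when
$$\limsup|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)<\tfrac12,\qquad \limsup|\mu_j|^{q-1}(\mu_{j+1}-\mu_j)<\tfrac12,$$
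and non-uniqueness when both lower limits exceed $\frac12$. They obtained interpolation formulas in Sobolev-type spaces and asked whether convergence in $\mathcal S$ is possible (§2.2 of the arXiv version). Kulikov [Ku] proved a sharp lower bound for the number of nodes in such formulas. Answering questions of Ramos and Sousa [RS], Lysen [Ly] showed that under gap conditions of this kind, decay on the nodes implies decay everywhere, up to a polynomial loss. This gives a discrete Hardy uncertainty principle.

For $d\ge2$, Ramos and Stoller [RSt] and Viazovska [V] constructed discrete uniqueness sets that are very dense. The strongest previous density results are due to Adve [A]. He showed that
$$\Lambda=\{\delta|n|^{1/p-1}n\},\qquad M=\{\delta|n|^{1/q-1}n\},\qquad n\in\mathbb Z^d,\tag{1}$$
is a uniqueness pair for sufficiently small $\delta$, and is not one for sufficiently large $\delta$. He conjectured that there is a critical value. To my knowledge, no sharp density threshold for discrete nodes was known in any dimension $d\geq 2$.

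### New results

**Theorem 1 (phase transition).** *Let $a,b>0$. Let $\Lambda$ and $M$ be independent Poisson processes in $\mathbb R^d$ with intensities*
$$\omega_d\,(a|x|^{p-1})^d\,dx\qquad\text{and}\qquad\omega_d\,(b|\xi|^{q-1})^d\,d\xi .$$

*(i) If $d\ge2$ and $a^{1/p}b^{1/q}>1$, then $(\Lambda,M)$ is almost surely an interpolation pair.*

*(ii) If $d\ge1$ and $a^{1/p}b^{1/q}<1$, then $\ker\mathcal R$ is almost surely infinite-dimensional.*

Equivalently, Adve's conjecture holds for $d\ge 2$ when the two copies of $\mathbb Z^d$ in (1) are replaced by independent Poisson processes of intensity one. The critical value is
$$\delta_{\rm crit}=\big(p^{1/p}q^{1/q}/\omega_d\big)^{1/(2d)}.$$

No choice of nodes does better than the random one. Put
$$N(T)=\#\{\lambda:|\lambda|^p\le T\}+\#\{\mu:|\mu|^q\le T\}.$$

**Theorem 2 (the optimal number of nodes).** *Every interpolation pair satisfies $\liminf_{T\to\infty}N(T)/T^d\ge\omega_d^2$. The constant $\omega_d^2$ is best possible for all $d$ and $p$.*

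For deterministic sets we need a definition. Let $\mathcal B_\sigma$ be the space of bounded continuous functions with spectrum in $\{|\xi|\le\sigma\}$. A *blow-up* of $\Lambda$ is a Kuratowski limit, possibly empty, of sets $|x_n|^{p-1}(\Lambda-x_n)$ with $|x_n|\to\infty$. Every such sequence has a convergent subsequence. Let $\sigma_p(\Lambda)$ be the supremum of those $\sigma$ for which no nonzero function in $\mathcal B_\sigma$ vanishes on a blow-up of $\Lambda$.

**Theorem 3 (local-to-global principle).** *Let $d\geq1$. If $\sigma_p(\Lambda)\ge a$, $\sigma_q(M)\ge b$ and $a^{1/p}b^{1/q}>1$, then $(\Lambda,M)$ is an interpolation pair. This applies in each of the following cases.*

*(a) For some $r_1,r_2>0$ with $r_1^{1/p}r_2^{1/q}<\frac14$,*
$$\limsup_{|x|\to\infty}|x|^{p-1}\operatorname{dist}(x,\Lambda)\le r_1,\qquad \limsup_{|\xi|\to\infty}|\xi|^{q-1}\operatorname{dist}(\xi,M)\le r_2.$$

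*(b) $d=1$, and the sets $\{\operatorname{sgn}(\lambda)|\lambda|^p\}$ and $\{\operatorname{sgn}(\mu)|\mu|^q\}$ are uniformly discrete, with lower Beurling densities $D_1,D_2$ satisfying $(pD_1)^{1/p}(qD_2)^{1/q}>2$.*

*(c) $(\Lambda,M)$ is the pair (1) and $\delta<1/\sqrt2$.*

For $d=1$, condition (a) is the condition of [KNS], so their question about convergence in $\mathcal S$ has a positive answer. For $p=q=2$, the constant $\frac14$ is sharp in every dimension, even for uniqueness (§8). Case (b) replaces the bound on individual gaps by a density.

**Theorem 4 (decay transfer).** *Let $(\Lambda,M)$ be as in Theorem 3 and $\varepsilon=0$, or as in Theorem 1(i) and $\varepsilon>0$. Fix $\alpha,\beta>0$ with $b^{-p}<\alpha/\beta<a^q$. Then, almost surely in the random case, the following holds for all $\kappa\in\mathbb R$ and $f\in\mathcal S$. If*
$$|f(\lambda)|\lesssim\langle\lambda\rangle^\kappa e^{-\alpha|\lambda|^p}\ \text{ on }\Lambda,\qquad|\hat f(\mu)|\lesssim\langle\mu\rangle^\kappa e^{-\beta|\mu|^q}\ \text{ on }M,$$
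*then the same bounds hold on all of $\mathbb R^d$ with $\kappa+\varepsilon$ in place of $\kappa$.*

Take $p=q=2$, $a,b>1$ and $\alpha=\beta=\pi$. The classical Hardy theorem in $\mathbb R^d$ (see [BDJ]) then shows that $f$ is $e^{-\pi|x|^2}$ times a polynomial of degree at most $\kappa$. This is a discrete Hardy principle in every dimension, valid also for random nodes. For $d=1$, Theorem 4 removes the polynomial loss in [Ly].

When $p=q=2$, $a=b$ and $\alpha=\beta$, Theorems 1 and 4 also hold for a single process $M=\Lambda$.

**What is not proved.** We do not treat the case $a^{1/p}b^{1/q}=1$, nor Adve's conjecture for the lattice itself. For $d=1$ we obtain the uniqueness in Theorem 1(i) only in a smaller class than $\mathcal S$; see the end of §6.

**Method.** Following Beurling [B], we express $f(x)$ through nearby samples and high frequencies of $f$. Iterating pushes the error to infinity in phase space, an idea due to Adve [A]. As in [KNS, RS, Ly], we then pass through Gelfand–Shilov decay to complex analysis. There are three new ingredients:

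- a dimension count showing that Poisson points sample band-limited functions at any intensity above the Nyquist rate, with a random constant that has all moments (§3);
- a triangular iteration whose steps are independent, so that mean-square bounds suffice (§5);
- a convexity argument that identifies the local bandwidth of $f$ at a weighted maximum (§6).

## 2. Tools

The letters $c,C$ denote positive constants that may change from line to line. A function $g\in\mathcal B_\sigma$ is entire and satisfies $|g(x+iy)|\le\|g\|_\infty e^{2\pi\sigma|y|}$.

Put $Q_L=[-L/2,L/2)^d$. Let $V_L^\sigma$ be the space of $L\mathbb Z^d$-periodic functions in $\mathcal B_\sigma$. It is translation invariant, and $\dim V^\sigma_L\sim\omega_d\sigma^dL^d$ as $L\to\infty$.

**Lemma 5.** *For each $\eta>0$ there are $\psi,\psi_L\in\mathcal B_\eta$ $(L>0)$, all equal to $1$ at the origin, such that*
$$|\psi_L(x)|\le|\psi(x)|\le\min\big(1,Ce^{-|x|^{9/10}}\big),\qquad |\psi_L(x)|\le Ce^{-cL}|\psi(x)|\ \text{ for }|x|\ge L.$$

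*Proof.* Let $\hat\psi$ be a nonnegative Gevrey bump of integral one, supported in $|\xi|\le\eta/2$, with Gevrey order close to $1$. Choose $R$ such that $|\psi(x)|\le1/e$ for $|x|\ge R$. Put $\psi_L(x)=\psi(x)\psi(x/m)^m$ with $m=\lfloor L/R\rfloor$, and $\psi_L=\psi$ if $m=0$. ∎

**Lemma 6 (Remez inequality).** *Let $g\in\mathcal B_2$ with $\|g\|_\infty\le1$. Let $Q$ be a cube of side $r\ge1$, and suppose $|g(x_0)|\ge m>0$ for some $x_0\in Q$. Then every $E\subset Q$ of positive measure satisfies*
$$\sup_E|g|\ge\Big(\frac{|E|}{C|Q|}\Big)^{Cr},\qquad C=C(d,m).$$

*Proof.* We use [Ko, Lemma 1]: if $\phi$ is entire, $|\phi(0)|\ge1$, and $|\phi(z)|\le A$ for $|z|\le4$, then $\sup_{E'}|\phi|\ge(|E'|/C)^{C\log A}$ for all $E'\subset[0,1]$ of positive measure.

By polar coordinates there is a vector $v$ with $|v|=r\sqrt d$ such that $E'=\{s\in[0,1]:x_0+sv\in E\}$ has measure at least $c|E|/|Q|$. Take $\phi(z)=g(x_0+zv)/m$, for which $A\le e^{Cr}$. ∎

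We also use McDiarmid's inequality [Mc]. Suppose $F$ is a function of $n$ independent random variables, and changing one of them changes $F$ by at most $1$. Then $\mathbb P(F\le\mathbb EF-s)\le e^{-2s^2/n}$.

## 3. Poisson sampling above the Nyquist rate

In this section $\Pi$ is a Poisson process of constant intensity $t$. It has arbitrarily large holes, so it satisfies no uniform sampling inequality (compare [BG]). We prove a substitute.

**Lemma 7.** *Let $0<\sigma\le2$, $t>\omega_d\sigma^d$ and $\delta>0$. With probability at least $1-C_\delta e^{-c_\delta L^d}$,*
$$\|g\|_\infty\le e^{\delta L}\max_{\Pi\cap Q_L}|g|\qquad\text{for all }g\in V_L^\sigma .$$

*Proof.* We may assume $L$ is large. Write $V=V_L^\sigma$. Choose $\omega_d\sigma^d<t_0<t_1<t$ and put $n_i=\lfloor t_iL^d\rfloor$. There is $\theta>0$, independent of $L$, such that $n-\dim V\ge4\theta n$ for all $n\ge n_0$.

Outside an event of probability $Ce^{-cL^d}$, the set $\Pi\cap Q_L$ has at least $n_1$ points. So it suffices to consider independent uniform points $x_1,\dots,x_{n_1}$ of the torus $Q_L$. Divide the torus into $k^d$ equal cubes, where $k$ will be chosen in terms of $\delta$. Fix one of these cubes, $Q$.

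*Step 1: many samples in $Q$ are redundant.* For $n_0\le n\le n_1$, let $P$ be the orthogonal projection of $\mathbb C^n$ onto the space of relations
$$\Big\{c\in\mathbb C^n:\ \sum_ic_ig(x_i)=0\text{ for all }g\in V\Big\}.$$
Put $F=\sum_{i:\,x_i\in Q}P_{ii}$. Since $\operatorname{tr}P\ge n-\dim V$, translation invariance gives $\mathbb EF\ge4\theta nk^{-d}$.

Deleting $x_m$ restricts the relations to those with $c_m=0$. This subtracts from $P$ a projection of rank at most one, so it lowers $F$ by a number in $[0,1]$. Hence moving one point changes $F$ by at most $1$. The same is true of $\#\{i:x_i\in Q\}$. By McDiarmid's inequality, outside an event of probability $2e^{-c_kn}$,
$$F\ge3\theta nk^{-d},\qquad\#\{i:x_i\in Q\}\le2nk^{-d}.$$
In that case at least $\theta nk^{-d}$ indices satisfy both $x_i\in Q$ and $P_{ii}\ge\theta$.

For a finite configuration $X$, define
$$\mathcal G(X)=\Big\{x:\ |g(x)|^2\le\theta^{-1}\sum_{y\in X}|g(y)|^2\text{ for all }g\in V\Big\}.$$
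This set increases with $X$. Write $X_n=\{x_1,\dots,x_n\}$. If $P_{ii}\ge\theta$, there is a relation of norm one with $|c_i|^2\ge\theta$, and Cauchy–Schwarz gives $x_i\in\mathcal G(X_n\setminus\{x_i\})$. Thus the count
$$Y=\#\{i\le n:\ x_i\in Q\cap\mathcal G(X_n\setminus\{x_i\})\}$$
is at least $\theta nk^{-d}$ with probability at least $1-2e^{-c_kn}$.

*Step 2: from redundant samples to a set of positive measure.* Call $X$ *poor* if $|\mathcal G(X)\cap Q|\le\theta|Q|/2$, and let $p_n$ be the probability that $X_n$ is poor. Subsets of poor configurations are poor. Since $x_i$ is independent of the other points,
$$\theta nk^{-d}\big(p_n-2e^{-c_kn}\big)\le\mathbb E\big[Y\,\mathbf 1_{X_n\text{ poor}}\big]\le n\,p_{n-1}\cdot\tfrac12\theta k^{-d}.$$
So $p_n\le\frac12p_{n-1}+2e^{-c_kn}$. Iterating gives
$$p_{n_1}\le2^{-(n_1-n_0)}+4e^{-c_kn_0}.$$

*Step 3: conclusion.* With probability at least $1-C_ke^{-c_kL^d}$, the configuration $X_{n_1}$ is poor for none of the $k^d$ cubes. Given $g\in V$, apply Lemma 6 in a cube $Q$ where $|g|$ attains its maximum, with $E=\mathcal G(X_{n_1})\cap Q$. This gives
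$$\|g\|_\infty\le e^{C_0L/k}(n_1/\theta)^{1/2}\max_i|g(x_i)|,$$
where $C_0$ does not depend on $k$. Take $k>2C_0/\delta$. ∎

**Proposition 8.** *Let $d\ge2$ and $t>\omega_d$. There is a random function $Z$ such that*
$$|g(x)|\le Z(x)\sup_\Pi|g|\qquad(g\in\mathcal B_1,\ x\in\mathbb R^d),$$
*and $\sup_x\mathbb E\sup_{x+Q_1}Z^N<\infty$ for every $N$.*

*Proof.* Choose $0<\eta<\frac12$ such that $\sigma=1+2\eta$ satisfies $\omega_d\sigma^d<t$. Let $h\in\mathcal B_{1+\eta}$, $y\in Q_1$ and $L\geq 2$. The $L\mathbb Z^d$-periodization of $h\,\psi_{L/4}(\cdot-y)$ belongs to $V_L^\sigma$. On $Q_L$ it differs from $h\,\psi_{L/4}(\cdot-y)$ by at most $Ce^{-c_0L}\|h\|_\infty$.

Apply Lemma 7 with $\delta<\min(c_0,1)$. For large $L$, with probability at least $1-Ce^{-cL^d}$,
$$\sup_{Q_1}|h|\le e^L\max_{\Pi\cap Q_L}|h|+\tfrac12\|h\|_\infty\qquad\text{for all }h\in\mathcal B_{1+\eta}.\tag{2}$$
For $m\in\mathbb Z^d$, let $L_m$ be the least positive integer for which (2) holds with both cubes translated by $m$. Then $\mathbb P(L_m>L)\le Ce^{-cL^d}$. Because $d\ge2$, the variable $e^{L_m}$ has finite moments of all orders.

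Given $g\in\mathcal B_1$ and $x$, put $h=g\,\psi(\cdot-x)$. Then $|h|$ attains its maximum in some cube $m+Q_1$, and (2) gives
$$|g(x)|\le\|h\|_\infty\le2e^{L_m}\max_{\Pi\cap(m+Q_{L_m})}|h|\le Ce^{2L_m-\sqrt{|m-x|}}\sup_\Pi|g|.$$
The last step uses $|\psi(y)|\le Ce^{-\sqrt{|y|}}$ and the subadditivity of the square root. Take $Z(x)=C\sum_me^{2L_m-\sqrt{|m-x|}}$. Minkowski's inequality gives the moment bounds. ∎

## 4. A local inequality

Sections 4–6 prove Theorems 1(i), 3 and 4 together.

Replacing $(\Lambda,M)$ by $(s\Lambda,s^{-1}M)$ and $f$ by $f(\cdot/s)$ multiplies $a,\alpha$ by $s^{-p}$ and $b,\beta$ by $s^q$. Since $p+q=pq$, this preserves the condition $b^{-p}<\alpha/\beta<a^q$. Such $\alpha,\beta$ exist exactly when $a^{1/p}b^{1/q}>1$. We may therefore assume
$$\alpha=\beta,\qquad a>1,\qquad b>1.$$

Fix $\rho\in(1,2)$ with $\rho^5<\min(a,b)$. Define the shells
$$X_0=\{|x|^p<\rho\},\qquad X_j=\{\rho^j\le|x|^p<\rho^{j+1}\}\quad(j\ge1).$$
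Define $\Xi_j$ in the same way with $q$ in place of $p$. With $X_{-1}=\emptyset$, put
$$X_j^*=X_{j-1}\cup X_j\cup X_{j+1},\qquad W_j=\rho^{(j+3)/q}.$$
Every statement below about $(\Lambda,p)$ has a counterpart for $(M,q)$, with the same proof.

**Proposition 9.** *There is a function $Z$ such that for all $j$, all $x\in X_j$ and all $g\in\mathcal B_{W_j}$,*
$$|g(x)|\le Z(x)\Big(\max_{\lambda\in\Lambda\cap X_j^*}\frac{|g(\lambda)|}{\langle W_j(\lambda-x)\rangle^{d+1}}+e^{-c\rho^j}\|g\|_\infty\Big).\tag{3}$$
*In the deterministic case $Z$ is bounded. In the random case $\sup_x\mathbb EZ(x)^2<\infty$, and almost surely $Z(x)=O(\langle x\rangle^\varepsilon)$ for every $\varepsilon>0$.*

*Proof.* For bounded $j$ take $Z=e^{c\rho^j}$. For large $j$ it suffices to prove
$$|h(x)|\le Z(x)\sup_{\Lambda\cup(\mathbb R^d\setminus X_j^*)}|h|\qquad(h\in\mathcal B_{W_{j+1}},\ x\in X_j).\tag{4}$$
Indeed, apply (4) to $h(y)=g(y)\psi_L(W_j(y-x))$, where $\eta=\rho^{1/q}-1$ and
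$$L=W_j\operatorname{dist}(X_j,\mathbb R^d\setminus X_j^*)\ge c\rho^j.$$
This gives (3) after multiplying $Z$ by a constant.

*Deterministic case.* Put $\sigma=\rho^{5/q}<\sigma_p(\Lambda)$. We claim that for all large $R$,
$$\|h\|_\infty\le C\sup_{\Lambda\cup\{|y|<R\}}|h|\qquad(h\in\mathcal B_{\sigma R^{p-1}}).$$
Otherwise there are $R_n\to\infty$ and functions $h_n$ of norm one for which these suprema tend to $0$. Choose $x_n$ with $|h_n(x_n)|>\frac12$. Then $|x_n|\ge R_n$ for large $n$, so the functions $h_n(x_n+|x_n|^{1-p}y)$ lie in the unit ball of $\mathcal B_\sigma$. A subsequence converges locally uniformly to a nonzero function in $\mathcal B_\sigma$ that vanishes on a blow-up of $\Lambda$. This is impossible. The claim with $R=\rho^{(j-1)/p}$ gives (4).

*Random case.* On $X_j^*$ the intensity of $\Lambda$ is at least $tW_{j+1}^d$, where $t=\omega_d(a\rho^{-5/q})^d>\omega_d$. On an enlarged probability space, thin $\Lambda\cap X_j^*$ and add independent points outside $X_j^*$, so as to obtain a process of constant intensity $tW_{j+1}^d$. Proposition 8, rescaled by $W_{j+1}$, gives (4) and the second moment bound.

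The set $W_{j+1}X_j$ is covered by $C\rho^{dj}$ unit cubes. Hence
$$\mathbb P\Big(\sup_{X_j}Z>\rho^{\varepsilon j/p}\Big)\le C_N\rho^{dj-N\varepsilon j/p}.$$
This is summable for large $N$, and the Borel–Cantelli lemma finishes the proof. ∎

## 5. Reconstruction

### Local quadratures

For $x\in X_j$ and a complex measure $\nu$ on the finite set $\Lambda\cap X_j^*$, define the *cost* and the *error* of $\nu$ to be
$$\int\langle W_j(y-x)\rangle^{d+1}\,d|\nu|(y)\qquad\text{and}\qquad\max_{|\xi|\le W_j}\Big|e(x\cdot\xi)-\int e(y\cdot\xi)\,d\nu(y)\Big|.$$
By Hahn–Banach, a linear functional dominated by a sum of two seminorms is a sum of two functionals, each dominated by one of them. So (3) provides a measure with cost at most $Z(x)$ and error at most $Z(x)e^{-c\rho^j}$.

Call $\nu$ *admissible* if its cost is less than $2^j+1$ and its error is less than $(2^j+1)e^{-c\rho^j}$. Enumerate the measures with coefficients in $\mathbb Q+i\mathbb Q$. Let $\nu_x$ be the first admissible one whose cost is within $1$ of the infimum of admissible costs. If there is none, put $\nu_x=0$.

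This choice is measurable and depends only on $x$ and $\Lambda\cap X_j^*$. Its cost $z(x)$ satisfies
$$z(x)\le\min(Z(x),2^j)+1.\tag{5}$$
Since $\rho<2$, almost surely $Z\le 2^j$ on $X_j$ for all large $j$. For those $j$, every $\nu_x$ with $x\in X_j$ is admissible.

Fourier inversion gives, for $f\in\mathcal S$,
$$f(x)=\int f\,d\nu_x+\int k(x,\xi)\hat f(\xi)\,d\xi,\qquad k(x,\xi)=e(x\cdot\xi)-\int e(y\cdot\xi)\,d\nu_x(y).\tag{6}$$
There is a symmetric identity expressing $\hat f$ through $\hat f|_M$ and $f$.

Let $H=L^2\oplus L^2=\bigoplus_jH_j$, where $H_j=L^2(X_j)\oplus L^2(\Xi_j)$. Let $\mathcal X$ be the Fréchet space of those $u=(u_j)\in H$ with $\sup_jA^j\|u_j\|<\infty$ for every $A$. For $u=(f,\hat f)$, the two identities read
$$u=S\mathcal Rf+Ku+Eu.\tag{7}$$
Here $S:\mathfrak s\to\mathcal X$ is the quadrature term, which is continuous by (5). We have split the integral term into blocks $H_i\to H_j$. The operator $K$ consists of the blocks with $i\le j+2$, and $E$ consists of the blocks $E_{ji}$ with $i\ge j+3$.

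If $i\le j+2$, then $\Xi_i\subset\{|\xi|\le W_j\}$. So, almost surely, the $j$th block row of $K$ has Hilbert–Schmidt norm $O(e^{-c\rho^j})$.

### Inverting $I-E$

**Lemma 10.** *There is a deterministic $A>1$ such that, for $i\ge j+3$ and every deterministic $v\in H_j$,*
$$\|E_{ji}\|_{HS}^2\le A^i,\qquad\mathbb E\|E_{ji}^*v\|^2\le A^{i-j}\|v\|^2.$$

*Proof.* The first bound follows from $|k(x,\xi)|\le2^j+2$ on $X_j$ and the volumes of the shells.

For the second, by symmetry we may take $v\in L^2(X_j)$. Then $E_{ji}^*v$ is the restriction to $\Xi_i$ of $\hat v-\hat\tau$, where $\tau=\int v(x)\overline{\nu_x}\,dx$. Let $\chi$ be the indicator of the ball of radius $1/(8W_i)$, normalized to have integral one. Then $\hat\chi\ge\frac12$ on $\Xi_i$, so
$$\int_{\Xi_i}|\hat\tau|^2\le4\|\tau*\chi\|_2^2\le CW_i^d\,(|\tau|\otimes|\tau|)\{(y,y'):|y-y'|\le1/W_j\}.$$
If $|y-y'|\le1/W_j$, then $\langle W_j(x-x')\rangle\le2\langle W_j(y-x)\rangle\langle W_j(y'-x')\rangle$. By the definition of cost, the last expression is therefore at most
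$$CW_i^d\iint\frac{|v(x)|z(x)\,|v(x')|z(x')}{\langle W_j(x-x')\rangle^{d+1}}\,dx\,dx'\le C\Big(\frac{W_i}{W_j}\Big)^d\int|v|^2z^2.$$
Take expectations, and use (5) and Proposition 9. ∎

Put $G_{jj}=I$ and $G_{ji}=0$ for $i<j$. For $i>j$, let
$$G_{ji}=\sum E_{j_0j_1}E_{j_1j_2}\cdots E_{j_{n-1}j_n}.$$
The sum runs over the chains $j=j_0<\dots<j_n=i$ whose steps are at least $3$. There are at most $2^i$ such chains.

The block $E_{lm}$ depends only on the nodes in the shells numbered $l-1,l,l+1$. Hence **the factors in each product are independent**. This remains true when $p=q$ and $M=\Lambda$.

If $B$ is a Hilbert–Schmidt operator independent of $E_{lm}$, then Lemma 10, applied to the columns of $B^*$, gives
$$\mathbb E\|BE_{lm}\|_{HS}^2\le A^{m-l}\,\mathbb E\|B\|_{HS}^2.$$
By induction, each product has expected squared Hilbert–Schmidt norm at most $A^i$. Thus $\mathbb E\sum_{j<i}(4A)^{-i}\|G_{ji}\|<\infty$, and almost surely
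$$\|G_{ji}\|\le C(4A)^i\qquad(i\ge j).\tag{8}$$

From now on we fix an outcome for which all the almost sure statements hold, and let constants depend on it. By (8), the upper triangular matrix $G$ acts continuously on $\mathcal X$. Also $G(I-E)=I$ on $\mathcal X$, because this holds block by block and all the sums converge absolutely. So (7) becomes
$$u=GS\mathcal Rf+K'u,\qquad K'=GK.\tag{9}$$
The $j$th block row of $K'$ again has Hilbert–Schmidt norm $O(e^{-c\rho^j})$. In particular, $K'$ is compact on $H$ and maps $H$ continuously into $\mathcal X$.

### Two consequences

**Proposition 11.** *Let $f\in\mathcal S$. If $|f(\lambda)|\lesssim e^{-c|\lambda|^p}$ on $\Lambda$ and $|\hat f(\mu)|\lesssim e^{-c|\mu|^q}$ on $M$, then these bounds hold on all of $\mathbb R^d$ with a smaller $c>0$.*

*Proof.* By (5), (8) and (9), we have $\|u_j\|\le Ce^{-c\rho^j}$. A bounded Lipschitz function satisfies $|f(x)|^{d+2}\le C_f\int_{|y-x|\le1}|f|^2$. Apply this to $f$ and to $\hat f$. ∎

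**Proposition 12.** *If $\mathcal R$ is injective, then it has a continuous linear left inverse.*

*Proof.* We first construct a continuous map $P:\mathcal X\to\mathcal S$ with $P(f,\hat f)=f$. Let $\varphi_{x,\xi}(y)=2^{d/4}e(\xi\cdot y)e^{-\pi|y-x|^2}$, and put
$$P(g,h)=\iint_{|\xi|\le|x|}\langle g,\varphi_{x,\xi}\rangle\varphi_{x,\xi}\,dx\,d\xi+\iint_{|\xi|>|x|}\langle h,\widehat{\varphi_{x,\xi}}\rangle\varphi_{x,\xi}\,dx\,d\xi.$$
The first coefficient decays rapidly in $x$, uniformly in $\xi$. The second decays rapidly in $\xi$, uniformly in $x$. So both integrals converge in $\mathcal S$, and $P$ is continuous. The identity $P(f,\hat f)=f$ is the inversion formula for the short-time Fourier transform.

Since $K'$ is compact, $\mathcal N=\ker(I-K')$ is finite-dimensional, and it lies in $\mathcal X$. Let $\pi_{\mathcal N}$ be the orthogonal projection onto it. There is a bounded operator $B$ on $H$ with $B(I-K')=I-\pi_{\mathcal N}$. If $w=(I-K')u$, then
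$$u=w+K'u=w+K'Bw+\pi_{\mathcal N}u.$$
By (9), the continuous map $\mathcal L_0=P(I+K'B)GS:\mathfrak s\to\mathcal S$ therefore satisfies
$$f-\mathcal L_0\mathcal Rf\in P(\mathcal N)\qquad(f\in\mathcal S).$$
As $\mathcal R$ is injective, finitely many samples determine an element of $P(\mathcal N)$. So there is a continuous linear map $\mathcal L_1:\mathfrak s\to P(\mathcal N)$ with $\mathcal L_1\mathcal R=I$ on $P(\mathcal N)$. Then $\mathcal L_0+\mathcal L_1(I-\mathcal R\mathcal L_0)$ is a left inverse of $\mathcal R$. ∎

## 6. Decay transfer and uniqueness

For $\gamma>0$, put
$$\Theta(Y)=\max_{r\ge0}(2\pi rY-\gamma r^q)=c_p\gamma^{1-p}Y^p.$$
If $C_0=\int|\hat f(\xi)|e^{\gamma|\xi|^q}d\xi$ is finite, then $f$ is entire and $|f(x+iy)|\le C_0e^{\Theta(|y|)}$.

**Lemma 13.** *Suppose in addition that $|f|\le me^{-\ell}$ on $\mathbb R^d$, where $\ell$ is a real affine function. If $Y>0$ and $\theta=|y|/Y\le1$, then*
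$$|f(x+iy)|\le\big(me^{-\ell(x)}\big)^{1-\theta}\big(C_0e^{\Theta(Y)}\big)^\theta.$$

*Proof.* We may assume $y\ne0$. Put $v=y/|y|$. The function
$$(1-t/Y)\big(\log m-\ell(x+sv)\big)+(t/Y)\big(\log C_0+\Theta(Y)\big)$$
is harmonic in $s+it$. It majorizes $\log|f(x+(s+it)v)|$ on both sides of the strip $0\le t\le Y$. In the strip, $\log|f|$ exceeds it by at most $O(1+|s|)$. The Phragmén–Lindelöf principle gives the result. ∎

**Lemma 14.** *Let $\alpha>0$ and $\kappa\in\mathbb R$, and let $\varepsilon\geq0$ be such that $Z(x)=O(\langle x\rangle^\varepsilon)$. Suppose that $f\in\mathcal S$ satisfies*
$$|f(x)|\lesssim e^{-c|x|^p},\qquad|\hat f(\xi)|\lesssim e^{-(\alpha/\rho)|\xi|^q}$$
*everywhere, and $|f(\lambda)|\lesssim\langle\lambda\rangle^\kappa e^{-\alpha|\lambda|^p}$ on $\Lambda$. Then $|f(x)|\lesssim\langle x\rangle^{\kappa+\varepsilon}e^{-\alpha|x|^p}$ everywhere.*

*Proof.* *Step 1: a weighted maximum.* Choose a convex nondecreasing function $\varphi$ on $[0,\infty)$ that equals $\alpha s^p-(\kappa+\varepsilon)\log s$ for large $s$. Let $\varphi_n$ agree with $\varphi$ on $[0,n]$ and continue along its tangent line. Put
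$$m_n=\max_x|f(x)|e^{\varphi_n(|x|)},$$
and let $x_n$ attain this maximum. The sequence $m_n$ is nondecreasing, and we must show that it is bounded. Suppose $m_n\to\infty$. Then $|x_n|\to\infty$.

Write $T=|x_n|^p$ and $W=|x_n|^{p-1}$. Let $\ell$ be the supporting affine function of the convex function $\varphi_n(|\cdot|)$ at $x_n$. Then
$$|f|\le m_ne^{-\ell},\qquad\ell\le\varphi(|\cdot|),\qquad\ell(x_n+u/W)\le(\alpha+o(1))T+C|u|.$$
Extend $\ell$ complex-affinely and put
$$F(z)=m_n^{-1}(fe^\ell)(x_n+z/W).$$
Then $|F(0)|=1$, and $|F|\le1$ on $\mathbb R^d$.

*Step 2: $F$ is almost band-limited near $0$.* Take
$$\gamma=\alpha\rho^{-3/2},\qquad r=\rho^{3/(2q)},\qquad r_1=\rho^{2/q}.$$
Then $C_0<\infty$, $\gamma r^q=\alpha$ and $r<r_1$. Choose $\tau>0$ so that the maximum defining $\Theta(\tau)$ is attained at $r$. Then $\alpha+\Theta(\tau)=2\pi r\tau$.

Apply Lemma 13 with $Y=\tau|x_n|$, so that $\Theta(Y)=\Theta(\tau)T$. Once $m_n\ge C_0$, it gives
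$$\log|F(u+iv)|\le\frac{|v|}{\tau T}\big(\ell(x_n+u/W)+\Theta(\tau)T\big)\le|v|\Big(2\pi r+o(1)+\frac{C|u|}T\Big)$$
for $|v|\le\tau T$.

Put $h(z)=F(z)e^{-z\cdot z/T}$. In the integral defining $\hat h(\xi)$, shift the contour to $v=-\delta T\xi/|\xi|$, where $0<\delta<\tau$. Using $C\delta|u|\le|u|^2/(2T)+C^2\delta^2T/2$, we obtain
$$|\hat h(\xi)|\le CT^{d/2}\exp\big(-2\pi\delta T\,(|\xi|-r-C\delta-o(1))\big).$$
For a small fixed $\delta$ this gives $\int_{|\xi|>r_1}|\hat h|\le Ce^{-cT}$. Hence there is $g_0\in\mathcal B_{r_1}$ with $\|h-g_0\|_{L^\infty(\mathbb R^d)}\le Ce^{-cT}$.

*Step 3: sampling.* Let $x_n\in X_j$. Then $r_1W\le W_j$, so (3) applies at $x_n$ to $g(x)=g_0(W(x-x_n))$. For $\lambda\in\Lambda\cap X_j^*$ we have $|\lambda|\asymp|x_n|$, and so
$$|h(W(\lambda-x_n))|\le m_n^{-1}|f(\lambda)|e^{\varphi(|\lambda|)}\le Cm_n^{-1}|x_n|^{-\varepsilon}.$$
Therefore (3) yields
$$1-o(1)\le C|x_n|^\varepsilon\big(m_n^{-1}|x_n|^{-\varepsilon}+e^{-cT}\big).$$
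The right side tends to $0$, a contradiction. ∎

**Proof of Theorem 4.** Recall that $\alpha=\beta$. By Proposition 11, for some $n\ge1$ we have
$$|f(x)|\lesssim e^{-\alpha\rho^{-n}|x|^p},\qquad|\hat f(\xi)|\lesssim e^{-\alpha\rho^{-n}|\xi|^q}.$$
If $n\ge2$, apply Lemma 14 and its counterpart for $\hat f$, with $\alpha\rho^{1-n}$ in place of $\alpha$ and $-\varepsilon$ in place of $\kappa$. This lowers $n$ by one. When $n=1$, a last application with the given $\alpha$ and $\kappa$ proves the theorem. ∎

**Proof of Theorem 1(i) and the first assertion of Theorem 3.** By Proposition 12 it suffices to prove injectivity. Suppose $\mathcal Rf=0$. The preceding proof gives $|f(x)|\lesssim e^{-\alpha|x|^p}$ and $|\hat f(\xi)|\lesssim e^{-\alpha|\xi|^q}$ for every $\alpha>0$.

Apply Lemma 13 with $\gamma=1$, with $Y=2|y|$, and with $\ell$ tangent to $\alpha|\cdot|^p$ at $x$. We get
$$\log|f(x+iy)|\le C_\alpha-\tfrac\alpha2|x|^p+C|y|^p,$$
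where $C$ does not depend on $\alpha$. Fix a large $\alpha$ and a real unit vector $v$. The mean of $\log|f(\zeta v)|$ over the circle $|\zeta|=R$ then tends to $-\infty$ as $R\to\infty$. By subharmonicity, $f(\zeta v)\equiv0$. Hence $f=0$. ∎

**Remark (Poisson nodes for $d=1$).** The assumption $d\ge2$ was used only for the moments of $e^{L_m}$. For $d=1$ some small positive moment is finite, so $Z$ has polynomial growth almost surely. Replace $2^j$ by $A^j$ in the definition of admissibility, with $A$ large. The trivial bound $\|G_{ji}\|\le C^{i^2}$ then justifies (9) and Proposition 11 whenever $|f|+|\hat f|=O(e^{-|x|^\gamma})$ for some $\gamma>0$. So uniqueness holds in this class when $a^{1/p}b^{1/q}>1$. The functions constructed in the next section belong to the same class.

## 7. Non-uniqueness below the threshold

**Lemma 15.** *Let $\Pi$ be a Poisson process of constant intensity $t<\omega_d$. With probability at least $1-Ce^{-L^{1/6}}$, there is $\phi\in\mathcal B_1$ such that*
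$$\phi(0)=1,\qquad\phi|_{\Pi\cap Q_L}=0,\qquad|\phi(y)|\le\exp\big(CL^{5/6}-|y|^{9/10}\big).$$

*Proof.* We may assume $L$ is large. Choose $\sigma<1$ with $\omega_d\sigma^d>t$, and give $V=V_L^\sigma$ the norm of $L^2(Q_L)$. Outside an event of probability $Ce^{-cL^d}$, the number $n$ of points in $Q_L$ is at most $\dim V-2c_1L^d$. Condition on such an $n$.

Let $V_0\subset V$ be the subspace vanishing at these points, and let $\Delta(x)$ be the diagonal of its reproducing kernel. Then
$$\Delta\le L^{-d}\dim V\le C,\qquad\int_{Q_L}\Delta=\dim V_0\ge2c_1L^d.$$
The law of $\Delta(x)$ does not depend on $x$.

Put $r=L^{2/3}$ and $F=\int_{Q_r}\Delta$, so that $\mathbb EF\ge2c_1r^d$. Deleting a point enlarges $V_0$ by at most one dimension, so it raises $F$ by a number in $[0,1]$. By McDiarmid's inequality, $F\ge c_1r^d$ outside an event of probability $\exp(-cr^{2d}/L^d)\le e^{-cL^{1/3}}$.

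When $F\ge c_1r^d$, some $x_0\in Q_r$ has $\Delta(x_0)\ge c_1$. The normalized reproducing kernel $g$ at $x_0$ satisfies $|g(x_0)|^2\ge c_1$ and $|g|^2\le\Delta\le C$. By Lemma 6, for a large constant $C_1$,
$$\big|\{x\in Q_r:\Delta(x)<e^{-C_1L^{5/6}}\}\big|\le e^{-L^{1/6}}|Q_r|.$$
Averaging over $x\in Q_r$ gives
$$\mathbb P\big(\Delta(0)<e^{-C_1L^{5/6}}\big)\le Ce^{-L^{1/6}}.$$
Outside this event, the reproducing kernel at $0$ divided by $\Delta(0)$ equals $1$ at the origin and is bounded by $e^{CL^{5/6}}$. Multiply it by the function $\psi$ of Lemma 5 with $\eta=1-\sigma$. ∎

**Proof of Theorem 1(ii).** The final iteration follows the non-uniqueness constructions of [A, KNS]. After a dilation we may assume $a,b<a_1<1$. Put
$$\gamma=\frac1{2pq},\qquad w(x)=e^{|x|^{p\gamma}},\qquad\tilde w(\xi)=e^{|\xi|^{q\gamma}}.$$

For $|x|$ large, let $L=|x|^{p\gamma}$ and $W=a_1|x|^{p-1}$. Since $L/W=o(|x|)$, the intensity of $W(\Lambda-x)$ on $Q_L$ is at most a fixed $t<\omega_d$. So Lemma 15 applies to this process.

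The failure probability $Ce^{-|x|^{p\gamma/6}}$ is integrable against the intensity of $\Lambda$. By the Mecke formula, almost surely all but finitely many $\lambda\in\Lambda$ admit a function $\phi$ as in Lemma 15 for the set $W((\Lambda\setminus\{\lambda\})-\lambda)$. Here and below, $L$ and $W$ are evaluated at $\lambda$. Put $\phi_\lambda(x)=\phi(W(x-\lambda))$. Almost surely, both counting functions grow polynomially.

We claim that, as $|\lambda|\to\infty$,
$$\sum_{\lambda'\ne\lambda}w(\lambda')|\phi_\lambda(\lambda')|+\sum_{\mu\in M}\tilde w(\mu)|\hat\phi_\lambda(\mu)|=o(e^L)=o(w(\lambda)).\tag{10}$$

For the first sum, write $s=W|x-\lambda|$. Since $W\geq1$ and $p\gamma<\frac12$, we have $|x|^{p\gamma}\le L+1+\sqrt s$. A nonzero term has $s\ge L/2$. For such $s$ and large $L$,
$$w(x)|\phi_\lambda(x)|\le e^Le^{-s^{9/10}/2}\le e^L\exp\big(-cL^{9/10}-c|x|^{9p\gamma/10}\big).$$
So the first sum is $o(e^L)$.

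For the second sum, $\hat\phi_\lambda$ is bounded by $e^{CL^{5/6}}$ and supported in $|\xi|\le W$. On that ball $\tilde w\le\exp(a_1^{q\gamma}L)$, and the number of nodes is polynomial in $L$. Since $a_1<1$, this proves (10).

The same estimates give
$$\|w^{1/2}\phi_\lambda\|_\infty+\|\tilde w^{1/2}\hat\phi_\lambda\|_\infty\le Cw(\lambda).\tag{11}$$
Construct functions $\chi_\mu$ with $\hat\chi_\mu(\mu)=1$ in the symmetric way.

Discard the nodes in a large ball. Let $\mathcal Y$ be the $\ell^1$ space on the remaining nodes, with weights $w$ and $\tilde w$. For $y\in\mathcal Y$, put
$$f_y=\sum_\lambda y_\lambda\phi_\lambda+\sum_\mu y_\mu\chi_\mu.$$
By (11), both $f_y$ and $\hat f_y$ decay faster than every power, so $f_y\in\mathcal S$. By (10), the map taking $y$ to the remaining samples of $f_y$ is within $\frac12$ of the identity on $\mathcal Y$, provided the ball is large enough. It is therefore invertible. In particular, all finitely supported data on the remaining nodes are attained by Schwartz functions.

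Finally, apply this conclusion to a pair $(\Lambda',M)$, where $\Lambda'\supset\Lambda$ is a Poisson process with a slightly larger value of $a$. The set $\Lambda'\setminus\Lambda$ is almost surely infinite. We obtain infinitely many linearly independent Schwartz functions whose samples on $(\Lambda,M)$ vanish outside a fixed ball. The nodes inside that ball impose only finitely many linear conditions. ∎

## 8. Counting nodes, and examples

**Proof of Theorem 3(a)–(c).** We use two theorems of Beurling [B]; see also [OU]. No nonzero function in $\mathcal B_\sigma$ vanishes on $\Gamma$ if either of the following holds:

- every point of $\mathbb R^d$ is within distance $r$ of $\Gamma$, and $r\sigma<\frac14$;
- $d=1$, and $\Gamma$ is uniformly discrete with lower Beurling density greater than $2\sigma$.

(a) Every point is within distance $r_1$ of each blow-up of $\Lambda$. Hence $\sigma_p(\Lambda)\ge1/(4r_1)$. Likewise $\sigma_q(M)\geq1/(4r_2)$.

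For (b) and (c), put $\Phi(x)=|x|^{p-1}x$ and $v=x/|x|$. As $|x|\to\infty$, locally uniformly in $y$,
$$\Phi(x+|x|^{1-p}y)=\Phi(x)+\big(I+(p-1)vv^T\big)y+o(1).$$

(b) Every blow-up is uniformly discrete with lower density at least $pD_1$. Hence $\sigma_p(\Lambda)\ge pD_1/2$. Likewise $\sigma_q(M)\ge qD_2/2$.

(c) Every blow-up is a translate of a lattice whose dual is $\delta^{-p}(I+(p-1)vv^T)\mathbb Z^d$, for some unit vector $v$. Nonzero dual vectors have length at least $\delta^{-p}$. If $g\in\mathcal B_\sigma$ and $2\sigma<\delta^{-p}$, the translates of $\hat g$ by dual vectors have disjoint supports. By Poisson summation, $g$ cannot vanish on the blow-up unless $g=0$. So we may take $a=\delta^{-p}/2$ and $b=\delta^{-q}/2$, which gives $a^{1/p}b^{1/q}=1/(2\delta^2)>1$. ∎

**Sharpness of $\frac14$.** Let $p=q=2$ and $0<\theta<\pi/2$. The Fourier transform of $e^{id\theta/4}\exp(-\pi e^{i\theta}|x|^2)$ is its complex conjugate. Since this function is even, its real part
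$$f(x)=e^{-\pi|x|^2\cos\theta}\cos\big(\pi|x|^2\sin\theta-d\theta/4\big)$$
satisfies $\hat f=f$. It vanishes on concentric spheres with spacing asymptotic to $1/(2|x|\sin\theta)$. Take $\theta$ close to $\pi/2$ and choose sufficiently fine finite nets on these spheres. This gives a non-uniqueness pair satisfying the distance bounds in (a) for any prescribed $r_1=r_2>\frac14$.

**Proof of Theorem 2.** The lower bound is a dimension count in the spirit of [Ku]. Fix $\eta\in(0,1)$. Choose $\chi\in C_c^\infty((0,1)^d)$ equal to $1$ on a cube of side $1-\eta$. Consider the sums
$$f(x)=\sum_{n,k}c_{n,k}\,\chi(x-n)\,e(k\cdot x),$$
where $n\in\mathbb Z^d$, $k\in(1-\eta)^{-1}\mathbb Z^d$, $|n|\le(1-\eta)T^{1/p}$ and $|k|\le(1-\eta)T^{1/q}$. The number of terms is asymptotic to $(1-\eta)^{3d}\omega_d^2T^d$. Orthogonality on the small cubes gives $\|f\|_2^2\ge(1-\eta)^d\sum|c_{n,k}|^2$.

Suppose $\liminf N(T)/T^d<(1-\eta)^{3d}\omega_d^2$. Then, along a sequence $T\to\infty$, we can choose $f_T$ of this form with $\sum|c_{n,k}|^2=1$ whose samples vanish at all the nodes counted by $N(T)$.

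For large $T$, the function $f_T$ vanishes when $|x|^p>T$. When $|\xi|^q>T$ we have $|\xi-k|\ge\eta|\xi|$, so $|\hat f_T(\xi)|\le C_mT^d|\xi|^{-m}$ for every $m$. Thus $\mathcal Rf_T\to0$ in $\mathfrak s$, while $\|f_T\|_2$ stays bounded below. This rules out a continuous left inverse. Letting $\eta\to0$ proves the lower bound.

For optimality when $d\geq2$, take $a=b>1$ in Theorem 1(i). By the law of large numbers, almost surely
$$N(T)\sim a^d\omega_d^2\Big(\frac1p+\frac1q\Big)T^d=a^d\omega_d^2T^d.$$
For $d=1$, use Theorem 3(b) with arithmetic progressions of densities $D_1=2a/p$ and $D_2=2a/q$. This gives $N(T)\sim4aT=a\omega_1^2T$. In both cases let $a\downarrow1$. ∎
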